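\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,latexsym}

\newenvironment{proof}
      {\medskip\noindent{\bf Proof:}\hspace{1mm}}
      {\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\exh}{\mathrm{ex}_{\mathrm{hom}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}

\title{On a problem of Linial on homeomorphs of\\ three-dimensional complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every $4$-uniform hypergraph with $n$ vertices and
$n^{4-1/5+o(1)}$ edges contains a homeomorphic copy of any fixed
three-dimensional simplicial complex. This improves a result of Long,
Narayanan, and Yap, whose proof gives a constant smaller than $10^{-6}$ in
place of $1/5$. The constant cannot exceed $1/3$, and even for the $3$-sphere
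the best known value is $1/4$.
\end{abstract}

\section{Introduction}

We identify a $(d+1)$-uniform hypergraph $H$ with the simplicial complex formed
by its edges and their subsets. Let $X$ be a finite $d$-dimensional complex. A
{\it homeomorph} of $X$ in $H$ is a subcomplex of $H$ homeomorphic to $X$, and
$\exh(n,X)$ is the largest number of edges in a $(d+1)$-uniform hypergraph on
$n$ vertices which has no homeomorph of $X$. Let $\lambda(X)$ be the supremum of
all $\lambda$ such that $\exh(n,X)=O(n^{d+1-\lambda})$. The {\it universal
exponent} $\lambda_d$ is the infimum of $\lambda(X)$ over all $d$-dimensional
complexes $X$. For example, the homeomorphs of a complete graph are its
subdivisions, and Mader's theorem \cite{Ma} that a large constant average degree
forces such a subdivision shows that $\lambda_1=1$.

The first result in higher dimension is due to Brown, Erd\H{o}s, and S\'os
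\cite{BES}, who showed in 1973 that $\exh(n,S^2)=\Theta(n^{5/2})$. Linial asked
what happens for other complexes, and suggested that a single exponent might
serve all complexes of a given dimension (see \cite{KLNS,LNY}). The order
$n^{5/2}$ was established for all closed surfaces by Kupavskii, Polyanskii,
Tomon, and Zakharov \cite{KPTZ} and Sankar \cite{Sa1}, and the complexes for
which it is a lower bound were characterized by Feng and Shangguan \cite{FeSh}.
Keevash, Long, Narayanan, and Scott \cite{KLNS} proved that
$\lambda_2\geq 1/5$, and Sankar \cite{Sa2} improved this to $\lambda_2\geq 1/3$.
Long, Narayanan, and Yap \cite{LNY} showed that $\lambda_d$ is positive in every
dimension and posed the following problem.

\begin{problem}\label{problem}
What is the value of $\lambda_d$? In particular, is $\lambda_d=\lambda(S^d)$?
\end{problem}

From dimension three on, the known bounds for spheres and for general complexes
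are very far apart. For the sphere, $1/4\leq\lambda(S^3)\leq 1/3$ (see
\cite{LNY,NP}), and therefore $\lambda_3\leq 1/3$. Newman and Pavelka \cite{NP}
proved that $\lambda(S^3)\leq 2/7$ if a question of Gromov on the number of
triangulated spheres has a positive answer. For general complexes, the bound of
\cite{LNY} is $\lambda_d\geq d^{-2d^2}$, and for $d=3$ the constant which comes
out of its proof is smaller than $10^{-6}$. One can also apply a general
embedding theorem for sparse hypergraphs, such as that of \cite{FSSTZ}, to a
fixed subdivision of $X$, but such theorems are not designed to give good
constants in a given dimension.

In this note we show that $\lambda_3\geq 1/5$. This does not determine
$\lambda_3$, but it brings the bound for an arbitrary three-dimensional complex,
and in particular for every closed $3$-manifold, within a factor $4/5$ of the
best known bound for the sphere.

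\begin{theorem}\label{main}
Let $X$ be a finite three-dimensional simplicial complex and let $\eps>0$. For
sufficiently large $n$, every $4$-uniform hypergraph with $n$ vertices and at
least $n^{19/5+\eps}$ edges contains a homeomorph of $X$. Its number of vertices
can be bounded in terms of $X$ and $\eps$ alone.
\end{theorem}

We cut $X$ into balls, each bounded by the three $4$-cycles of a copy of
$K_{2,3}$, and place the resulting graph in the link of a random pair of
vertices. For this we use dependent random choice (see \cite{FoSu}), with
conditionally independent copies as in the entropy approach to Sidorenko's
conjecture \cite{Sz,CKLL}. The main new step is to fill the balls. If a copy of
$K_{2,3}$ can be coned off by many vertices, this is easy. If it cannot, we show
that such copies are so numerous that a typical one can be subdivided into others,
all coned off by different vertices. The subdivision of a triangle into three
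$4$-cycles comes from \cite{KLNS,Sa2}, and the use of paths in a common link to
keep cells disjoint comes from \cite{KPTZ,Sa2}. We also use Janzer's method
\cite{Ja} for finding cycles without repetitions, in a weighted form similar to
that of \cite{KLLT}. The proof is self-contained.

\section{Proof of Theorem \ref{main}}

Fix $t\geq 4$ and $0<\eps<1/10$, and let $\Delta$ be the $3$-skeleton of the
simplex with vertex set $[t]$. Every three-dimensional complex on at most $t$
vertices is a subcomplex of $\Delta$. Hence it is enough to find a subdivision of
$\Delta$ of bounded size in every $4$-uniform hypergraph with $n$ vertices and
$n^{19/5+2\eps}$ edges. Set
$$L=n^{1/5-\eps},\qquad \eta=n^{-\eps},\qquad k=\lceil 4/\eps\rceil,\qquad
\ell=2k,\qquad M=50\ell^3t^4.$$
A random partition of the vertices into four classes makes a given edge
transversal with probability $3/32$. So we may pass to a $4$-partite hypergraph
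$H$, with classes $Y,U,W,Z$, which has at least $n^{19/5+\eps}=n^4/L$ edges. We
argue along an arbitrary sequence of such hypergraphs with $n\to\infty$, and write
{\it whp} for ``with probability tending to one''.

Let $A$ be a random tuple of $m$ vertices and let $B$ be another random variable
with finite range. Write $P(A|B)$ for the random variable obtained by evaluating
$\PP[A=a\,|\,B=b]$ at the observed values of $A$ and $B$. The {\it weight} of $A$
over $B$ is the random variable
$$\omega(A|B)=\log_L\big(n^mP(A|B)\big),$$
and $\omega(A)$ is defined in the same way without conditioning. Thus a uniformly
random edge of $H$ has weight at most $1$. For real random variables $R,R'$ we
write $R\preceq R'$ if, for every fixed $\kappa>0$, whp $R\leq R'+\kappa$.

\begin{lemma}\label{weights}
Let $A,B,C$ be random tuples of vertices and let $v$ be a random vertex.\\
{\bf (i)}\, $\omega(A,C|B)=\omega(A|B)+\omega(C|A,B)$.\\
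{\bf (ii)}\, $0\preceq\omega(A|B)\preceq\omega(A|B,C)$.\\
{\bf (iii)}\, $\omega(A|B,C)\preceq\omega(A|B)+\omega(C|A,B)$.\\
{\bf (iv)}\, If $v$ always lies in a set $N$ determined by $B$, then
$\log_L(n/|N|)\preceq\omega(v|B)$.\\
{\bf (v)}\, If $\omega(v|B)\preceq 5$, then whp $P(v|B)\leq\eta$. If in addition
$v'$ is a random vertex which is independent of $v$ given $B$, then whp
$v\neq v'$.
\end{lemma}

\begin{proof}
Part (i) is the chain rule for probabilities. Suppose that $q(a|b)\geq 0$ and
$\sum_a q(a|b)\leq 1$ for every $b$. Then $q(A|B)/P(A|B)$ has expectation at most
$1$, so by Markov's inequality whp it is at most $L^{\kappa}$. Taking $q=n^{-m}$
gives the first inequality in (ii). Taking $q(a|b,c)=\PP[A=a\,|\,B=b]$ gives the
second, and taking $q$ uniform on $N$ gives (iv). By (i), the right side of (iii)
exceeds the left side by $\omega(C|B)$, so (iii) follows from (ii). The first
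part of (v) holds since $L^5/n=n^{-5\eps}$. For the second part, condition on $B$
and $v'$ to see that the probability that $v=v'$ and $P(v|B)\leq\eta$ is at most
$\eta$.
\end{proof}

By (i) and (ii), if $A$ and $B$ are disjoint subtuples of a tuple $C$, then
$\omega(A|B)\preceq\omega(C)$. We use this without further comment. To choose a
{\it copy} $A'$ of $A$ {\it over} $B$ means to sample $A'$ from the conditional
law of $A$ given $B$, in such a way that given $B$ it is independent of everything
chosen before. The pairs $(A',B)$ and $(A,B)$ then have the same law.

Our random choices will use a few vertices over and over again. The next lemma
allows us to go around them. A {\it connector} is a tuple of three or four
vertices. Its first and last entries are its {\it ends}, and the others are its
{\it inner entries}. Let $e$ be a connector with ends $x,x'$ and let $\cal E$ be a
family of connectors. A {\it detour} for $e$ in $\cal E$ consists of vertices
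$x=v_0,v_1,\ldots,v_j=x'$, where $3\leq j\leq\ell$, and connectors
$e_1,\ldots,e_j\in\cal E$, such that $e_i$ has ends $v_{i-1},v_i$ in some order.
We require that $v_0,\ldots,v_j$ and the inner entries of $e_1,\ldots,e_j$ are
all distinct. These vertices, apart from $v_0$ and $v_j$, form the {\it interior}
of the detour.

\begin{lemma}\label{detour}
Let $c$ be a random tuple and let $e$ be a random connector of fixed length whose
inner entries are whp distinct. Suppose that $\omega(h|c,x)\preceq 5$ for each end
$x$ of $e$ and each other entry $h$ of $e$. Let ${\cal E}(c)$ be a family of
connectors, determined by $c$, such that whp $e\in{\cal E}(c)$. Then for every
fixed $s$, whp the following holds. For every set $S$ of at most $s$ vertices, $e$
has a detour in ${\cal E}(c)$ whose interior avoids $S$.
\end{lemma}

\begin{proof}
Fix the value of $c$ and let $\mu$ be the conditional law of $e$. Call a connector
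in the support of $\mu$ {\it light} if it lies in ${\cal E}(c)$, has distinct
entries, and satisfies $P(h|c,x)\leq\eta$ for each end $x$ and each other entry
$h$. By Lemma \ref{weights}(v), on average over $c$ the light connectors have
measure $1-o(1)$. We view connectors as edges of a bipartite multigraph on two
copies of $V(H)$, one for first entries and one for last entries, and refer to the
vertices of this multigraph as nodes. Let $\nu(v)$ be the measure of all
connectors at the node $v$, so that $\sum_v\nu(v)=2$. Call a closed walk
$v_0,e_1,v_1,\ldots,e_{2k},v_{2k}=v_0$ {\it clean} if $v_1,\ldots,v_{2k}$ and the
inner entries of $e_1,\ldots,e_{2k}$ are distinct vertices of $H$.

Put $\delta=n^{-\eps/2}$. We first show that every family $\cal A$ of light
connectors with $\mu({\cal A})\geq\delta$ contains a clean closed walk of length
$2k$. As long as there is a node $v$ at which the remaining connectors have
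positive measure less than $\delta\nu(v)/2$, delete these connectors. The total
measure deleted is less than $\delta$, so some connectors remain. Discard the
isolated nodes and let $D(v)\geq\delta\nu(v)/2$ be the measure of the remaining
connectors at $v$. By lightness, for any vertex $y$, the remaining connectors at
$v$ in which $y$ occurs as one of the other entries have measure at most
\begin{equation}\label{spread}
3\eta\,\nu(v)\leq\gamma D(v),\qquad\mbox{where }\gamma=6n^{-\eps/2}.
\end{equation}

Give a connector $e$ joining $v$ and $v'$ the mass
$r(e)=\mu(e)/\sqrt{D(v)D(v')}$, and give a walk the product of the masses of its
connectors. Let $R$ be the symmetric matrix in which $R(v,v')$ is the total mass
of the connectors joining $v$ and $v'$. The total mass of the closed walks of
length $2j$ is
$$T_j=\mathrm{tr}\,R^{2j}=\sum_{v,v'}R^j(v,v')^2.$$
The vector $\sqrt D$ is fixed by $R$, so $T_k\geq 1$. Since $R$ has at most $2n$
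eigenvalues, H\"older's inequality gives
$T_{k-1}\leq(2n)^{1/k}T_k^{1-1/k}\leq(2n)^{1/k}T_k$.

If a closed walk of length $2k$ is not clean, some vertex occurs in it twice, and
the two occurrences do not belong to a common connector. Going from one to the
other along the shorter side, we see that after a rotation or reflection some
entry of $e_1$ other than $v_1$ equals an entry of one of $e_2,\ldots,e_{k+1}$. Let
$\beta$ be the total mass of the closed walks with this last property. Writing
$\Pi$ for the walk $e_2,\ldots,e_{k+1}$ from $v_1$ to $v_{k+1}$, we have
$$\beta=\sum r(e_1)\,r(\Pi)\,R^{k-1}(v_0,v_{k+1}),$$
where the sum is over all pairs $(e_1,\Pi)$ with such a coincidence. By the
Cauchy--Schwarz inequality,
$$\beta^2\leq\bigg(\sum\frac{\mu(e_1)}{D(v_1)}\,r(\Pi)\,R^k(v_1,v_{k+1})\bigg)
\bigg(\sum\frac{\mu(e_1)}{D(v_0)}\,\frac{r(\Pi)}{R^k(v_1,v_{k+1})}\,
R^{k-1}(v_0,v_{k+1})^2\bigg).$$
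The walk $\Pi$ involves at most $4k$ vertices. Summing over $e_1$ first and using
(\ref{spread}), we see that the first factor is at most $4k\gamma T_k$. In the
second factor, sum first over $\Pi$ with given ends and then over $e_1$ at $v_0$.
This shows that it is at most $T_{k-1}$. Therefore the walks which are not clean
have total mass at most
$$4k\beta\leq 4k\big(4k\gamma(2n)^{1/k}\big)^{1/2}\,T_k=O(n^{-\eps/8})\,T_k.$$
For large $n$ this is less than $T_k$, so a clean closed walk exists.

Now call a light connector $e$ {\it blocked} if some set $S_e$ of at most $s$
vertices meets the interior of every detour for $e$ in ${\cal E}(c)$. Let $J$ be a
uniformly random subset of $V(H)$. Let ${\cal A}(J)$ be the family of blocked
connectors $e$ such that $J$ contains all entries of $e$ and no other vertex of
$S_e$. If a clean closed walk in ${\cal A}(J)$ passed through $e$, then the rest of
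this walk would be a detour for $e$ whose interior avoids $S_e$. Hence
$\mu({\cal A}(J))<\delta$ for every $J$. Each blocked connector lies in
${\cal A}(J)$ with probability at least $2^{-s-4}$, so the blocked connectors have
measure at most $2^{s+4}\delta=o(1)$.
\end{proof}

A {\it square} is a copy of $K_{2,2}$ with one side in $Y$ and the other in $U$. A
{\it theta} is such a copy of $K_{2,3}$. We write it as $(p,p';x_1,x_2,x_3)$, where
the {\it poles} $p,p'$ may lie in either $Y$ or $U$. It contains the three squares
$(p,p';x_i,x_j)$. For a square $Q$, let $F_Q$ be the bipartite graph on $W\cup Z$
in which $w$ is adjacent to $z$ if $\{y,u,w,z\}\in H$ for all four edges $yu$ of
$Q$. Let $N(Q,z)$ be the neighborhood of $z$ in $F_Q$. Two distinct vertices of $W$
are {\it $Q$-linked} if, for every set $S$ of at most $M$ vertices, they are joined
by a path in $F_Q$ of length at most $2\ell$ whose interior avoids $S$. A vertex
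$w\in N(Q,z)$ is {\it central} for $(Q,z)$ if it is $Q$-linked to all but at most
a $\frac1{2M}$ fraction of $N(Q,z)$. Since $w$ is not $Q$-linked to itself, this
forces $|N(Q,z)|\geq 2M$.

Our random squares and thetas are tuples which may have repeated entries. We
define $F_Q$ and $N(Q,z)$ for such tuples by the same rule, and agree that a square
with a repeated entry has no central vertices.

\begin{lemma}\label{central}
Let $Q$ be a random square and let $w,z$ be random vertices such that always
$w\in N(Q,z)$. If $\omega(Q,w,z)\preceq 4$, then whp $w$ is central for $(Q,z)$.
\end{lemma}

\begin{proof}
By Lemma \ref{weights}(v), the entries of $Q$ are whp distinct. Choose $w'$
uniformly from $N(Q,z)$. By Lemma \ref{weights}(iv),
$\omega(w'|Q,z)\preceq\omega(w|Q,z)$, and hence $\omega(Q,w',z)\preceq 4$. In
particular, $\omega(z|Q,w)\preceq 4$ and $\omega(z|Q,w')\preceq 4$. As $w$ and $w'$
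are independent given $(Q,z)$, we also have
$$\omega(w'|Q,w)\preceq\omega(w'|Q,w,z)=\omega(w'|Q,z)\preceq 4,$$
and likewise $\omega(w|Q,w')\preceq 4$. Apply Lemma \ref{detour} to the connector
$(w,z,w')$, with $c=Q$ and with ${\cal E}(Q)$ the family of paths of length two in
$F_Q$. It shows that whp $w$ and $w'$ are $Q$-linked. By Markov's inequality, the
probability that $w$ is not central is $o(1)$.
\end{proof}

Let $\Theta=(p,p';x_1,x_2,x_3)$ be a theta and let $z\in Z$. An {\it apex} of
$\Theta$ is a vertex which is central for $(Q,z)$ for all three squares $Q$ of
$\Theta$. A {\it filling} of $\Theta$ consists of the following.
\begin{itemize}
\item A simplicial disc with boundary cycle $x_1x_2x_3$ and at most $2\ell+1$
triangles, whose vertices are distinct vertices from the class of $H$ containing
$x_1$.
\item For each triangle $xx'x''$ of this disc, an apex of $(p,p';x,x',x'')$, with
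different triangles receiving different apexes.
\end{itemize}
We say that $\Theta$ is {\it flexible} for $z$ if, for every set $S$ of at most $M$
vertices, it has a filling whose interior vertices and apexes avoid $S$. A disc
with one triangle is allowed, so a theta with more than $M$ apexes is flexible.
The following lemma is the heart of the proof.

\begin{lemma}\label{flexible}
Let $\Theta$ be a random theta and let $w,z$ be random vertices. Suppose that
$\omega(\Theta,w,z)\preceq 6$, and that for each of the three squares $Q$ of
$\Theta$ we have $\omega(Q,w,z)\preceq 4$ and always $w\in N(Q,z)$. Then whp
$\Theta$ is flexible for $z$.
\end{lemma}

\begin{proof}
By Lemma \ref{central}, whp $w$ is an apex of $\Theta$. If the lemma is false, then
along a subsequence the event that $\Theta$ is not flexible for $z$ has probability
bounded away from zero. Condition on this event. This multiplies probabilities by
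at most a constant, so the hypotheses still hold, and $w$ is still whp an apex.
From now on all probabilities and weights refer to the conditioned law.

Every value of $(\Theta,z)$ now has at most $M$ apexes. So the probability that $w$
is an apex and $P(w|\Theta,z)\leq\eta$ is at most $M\eta$. Thus whp
$P(w|\Theta,z)>\eta$, and then $\omega(w|\Theta,z)>\log_L n^{1-\eps}\geq 5$. The
chain rule gives
\begin{equation}\label{one}
\omega(\Theta,z)=\omega(\Theta,w,z)-\omega(w|\Theta,z)\preceq 1.
\end{equation}

Write $\Theta=(p,p';x_1,x_2,x_3)$ and $g=(p,p',z)$. Let $(x_1',w')$ be a copy of
$(x_1,w)$ over $(g,x_2,x_3)$. By (\ref{one}) and the hypothesis on squares,
\begin{equation}\label{two}
\omega(x_1'|g,x_2,x_3)\preceq 1\qquad\mbox{and}\qquad
\omega(w'|g,x_2,x_3)\preceq 4.
\end{equation}
These two weights do not change if we also condition on $x_1$, or on $x_1$ and $w$.
In particular, whp $x_1'\neq x_1$ and $w'\neq w$.

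We apply Lemma \ref{detour} to the connector $e=(x_2,w,w',x_3)$ with
$c=(g,x_1,x_1')$. By parts (iii) and (ii) of Lemma \ref{weights},
\begin{align*}
\omega(w|c,x_2)&\preceq\omega(w|g,x_1,x_2)+\omega(x_1'|g,x_1,x_2,x_3,w)
\preceq 4+1,\\
\omega(x_3|c,x_2)&\preceq\omega(x_3|g,x_1,x_2)+\omega(x_1'|g,x_1,x_2,x_3)
\preceq 1+1.
\end{align*}
The joint law is invariant under exchanging $(x_1,w)$ with $(x_1',w')$, so also
$\omega(w'|c,x_2)\preceq 5$. The same argument works with $x_2$ and $x_3$
exchanged. Let ${\cal E}(c)$ consist of the connectors $(x,h,h',x')$ such that $h$
is an apex of $(p,p';x_1,x,x')$ and $h'$ is an apex of $(p,p';x_1',x,x')$. Whp
$e\in{\cal E}(c)$, so the lemma applies. Together with (\ref{two}), it shows that
whp the following event $\cal G$ occurs.
\begin{quote}
We have $x_1'\neq x_1$ and $e\in{\cal E}(c)$, both $P(x_1'|\Theta,z)$ and
$P(w'|\Theta,z)$ are at most $\eta$, and for every set of at most $M+1$ vertices,
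$e$ has a detour in ${\cal E}(c)$ whose interior avoids this set.
\end{quote}

Fix a value of $(\Theta,z)$ given which $\cal G$ has probability at least $1/2$.
Let $S$ be any set of at most $M$ vertices. The conditional probability that
$\cal G$ occurs and $x_1'$ or $w'$ lies in $S$ is at most $2M\eta<1/2$. So there is
an outcome in $\cal G$ with $x_1',w'\notin S$. For this outcome take a detour
$x_2=v_0,v_1,\ldots,v_j=x_3$ whose interior avoids $S\cup\{w'\}$. No $v_i$ equals
$x_1$ or $x_1'$, because a theta with an apex has distinct entries. The triangles
$$x_1'x_2x_3,\qquad x_1v_{i-1}v_i,\qquad x_1'v_{i-1}v_i\qquad(1\leq i\leq j)$$
form a double pyramid over the cycle $v_0v_1\ldots v_j$ with the face $x_1x_2x_3$
removed. This is a disc with boundary $x_1x_2x_3$. The vertex $w'$ and the inner
entries of the detour are distinct apexes for its $2j+1$ triangles. We have found
a filling which avoids $S$. As $S$ was arbitrary, $\Theta$ is flexible for $z$,
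contrary to the event on which we conditioned.
\end{proof}

We now choose the vertices which will represent the faces of $\Delta$. Throughout,
$\rho$, $\tau$, and $\sigma$ denote subsets of $[t]$ of size two, three, and four,
respectively, and $y_I=(y_i)_{i\in I}$.
\begin{enumerate}
\item Let $(y_0,a,w,z)\in Y\times U\times W\times Z$ be a uniformly random edge of
$H$.
\item Let $b$ be a copy of $a$ over $(y_0,w,z)$.
\item Let $y_1,\ldots,y_t$ be copies of $y_0$ over $(a,b,w,z)$.
\item For each $I\subset[t]$ of size three or four, let $u_I$ be a copy of $a$ over
$(y_I,b,w,z)$.
\item For each pair $\rho$, choose $u_\rho$ uniformly from the set $N_\rho$ of all
$u\in U$ such that $\{y_i,u,w,z\}\in H$ for both $i\in\rho$.
\end{enumerate}
The law produced by the first three steps is symmetric in $a$ and $b$, and both
these vertices lie in every $N_\rho$. Call a pair of vertices $v,v'\in U$ a
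{\it $\tau$-lens} if the four thetas
\begin{equation}\label{lens}
(v,v';y_\tau)\qquad\mbox{and}\qquad(y_\rho;u_\rho,v,v')\quad(\rho\subset\tau)
\end{equation}
are all flexible for $z$.

\begin{lemma}\label{chains}
Whp the following statements hold.\\
{\bf (i)}\, The vertices $y_1,\ldots,y_t$ and $u_I$, for $2\leq|I|\leq 4$, are
distinct.\\
{\bf (ii)}\, For all $\tau\subset\sigma$ and every set $S$ of at most $M$ vertices,
there are distinct vertices $u_\tau=v_0,v_1,\ldots,v_m=u_\sigma$, with
$m\leq 2\ell$ and $v_1,\ldots,v_{m-1}\notin S$, such that every two consecutive
ones form a $\tau$-lens.
\end{lemma}

\begin{proof}
We begin by estimating weights. We have $\omega(y_0,a,w,z)\leq 1$, and hence
$\omega(b|y_0,a,w,z)=\omega(b|y_0,w,z)\preceq 1$. It follows that
$\omega(y_0,a,b,w,z)\preceq 2$, and so $\omega(y_i|a,b,w,z)\preceq 2$ for every $i$.
By the chain rule, for every nonempty $I\subset[t]$,
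\begin{equation}\label{total}
\omega(y_I,a,b,w,z)\preceq 2|I|.
\end{equation}
Next write $g=(b,w,z)$. The $y_i$ are independent given $(a,g)$, and
$\sum_{i\in I}\omega(y_i|g)\preceq\omega(y_I|g)$ by Lemma \ref{weights}. Therefore
\begin{align*}
\omega(a|y_I,g)&=\omega(a|g)+\sum_{i\in I}\omega(y_i|a,g)-\omega(y_I|g)\\
&\preceq\omega(a|g)+\sum_{i\in I}\big(\omega(y_i|a,g)-\omega(y_i|g)\big)
=\sum_{i\in I}\omega(a|y_i,g)-(|I|-1)\,\omega(a|g).
\end{align*}
Each $\omega(a|y_i,g)$ has the same law as
$\omega(a|y_0,g)=\omega(a|y_0,w,z)\preceq 1$. Using also the symmetry between $a$
and $b$, we obtain
\begin{equation}\label{single}
\omega(a|y_I,b,w,z)\preceq|I|\qquad\mbox{and}\qquad
\omega(b|y_I,a,w,z)\preceq|I|.
\end{equation}
Finally, $b\in N_\rho$, so Lemma \ref{weights}(iv) gives
\begin{equation}\label{uniform}
\omega(u_\rho|y_\rho,w,z)=\log_L(n/|N_\rho|)\preceq\omega(b|y_\rho,a,w,z)\preceq 2.
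\end{equation}

{\bf (i)}\, By these estimates, every vertex chosen in the last three steps has
weight $\preceq 4$ over the vertices used to choose it. By Lemma \ref{weights}(v),
whp it differs from all vertices chosen before it.

{\bf (ii)}\, We first check that whp $a,b$ is a $\tau$-lens. The theta
$(a,b;y_\tau)$ satisfies the hypotheses of Lemma \ref{flexible} by (\ref{total}).
For the theta $(y_\rho;u_\rho,a,b)$, inequalities (\ref{total}) and (\ref{uniform})
give
$$\omega(y_\rho,a,b,w,z)\preceq 4\qquad\mbox{and}\qquad
\omega(y_\rho,u_\rho,a,b,w,z)\preceq 6.$$
Moreover, by (\ref{uniform}) again,
$$\omega(y_\rho,u_\rho,a,w,z)\preceq\omega(y_\rho,a,w,z)+\omega(b|y_\rho,a,w,z)
=\omega(y_\rho,a,b,w,z)\preceq 4,$$
and the same holds with $a$ and $b$ exchanged. So Lemma \ref{flexible} applies to
this theta as well.

Fix $\tau\subset\sigma$, and let $c$ consist of $y_\tau$, $w$, $z$ and the three
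vertices $u_\rho$ with $\rho\subset\tau$. Given $(y_\tau,w,z)$, these three vertices
are independent of $(a,b,u_\tau,u_\sigma)$. Hence both $(c,u_\tau,b)$ and
$(c,u_\sigma,b)$ have the same law as $(c,a,b)$. In particular, whp both $u_\tau,b$
and $b,u_\sigma$ are $\tau$-lenses. By (\ref{single}), we also have
$\omega(b|c,u_\tau)\preceq 3$ and $\omega(b|c,u_\sigma)\preceq 3$. Since $u_\tau$
and $u_\sigma$ are independent given $(c,b)$,
$$\omega(u_\sigma|c,u_\tau)\preceq\omega(u_\sigma|c,u_\tau,b)
=\omega(u_\sigma|c,b)\preceq 3,$$
and likewise $\omega(u_\tau|c,u_\sigma)\preceq 3$. Apply Lemma \ref{detour} to the
connector $(u_\tau,b,u_\sigma)$, where ${\cal E}(c)$ is the family of all $(v,h,v')$
such that $v,h$ and $h,v'$ are $\tau$-lenses. The vertices of a detour, listed in
order together with its inner entries, form the required sequence.
\end{proof}

It remains to assemble the homeomorph. A {\it theta complex} is a regular cell
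complex whose $1$-skeleton is a simple bipartite graph, in which every $2$-cell is
bounded by a $4$-cycle, and every $3$-cell is bounded by three $2$-cells attached to
the three $4$-cycles of a copy of $K_{2,3}$. The next lemma is purely geometric. In
it the symbols $y_i$, $u_I$, $v_j$ denote points of $\Delta$.

\begin{lemma}\label{geometry}
Let $y_1,\ldots,y_t$ be the vertices of $\Delta$, and let $u_I$ be the barycenter of
the face $I$. For each $\tau\subset\sigma$, take distinct points
$u_\tau=v_0,v_1,\ldots,v_m=u_\sigma$ in this order on the segment $u_\tau u_\sigma$.
Then $\Delta$ has a subdivision into a theta complex with all these points as
vertices, whose $3$-cells correspond to the thetas {\rm (\ref{lens})}, where $v,v'$
runs over all pairs of consecutive points on all the segments.
\end{lemma}

\begin{proof}
We write $*$ for the join. The simplex $\sigma$ is the union of the four tetrahedra
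$u_\sigma*\tau=[u_\tau,u_\sigma]*\partial\tau$. Each of them is in turn the union of
the pieces $[v,v']*\partial\tau$, for consecutive $v,v'$. Such a piece consists of
three tetrahedra $y_iy_jvv'$, one for each $\rho=\{i,j\}\subset\tau$. Let $o_\rho$ be
the barycenter of $y_iy_jvv'$. The cone from $o_\rho$ over the cycle $y_ivy_jv'$ is a
disc $D_\rho$, which cuts this tetrahedron into two parts.

The part containing the edge $y_iy_j$ is the join of this edge with the path
$vo_\rho v'$. It is a ball bounded by $D_\rho$ and the triangles $y_iy_jv$ and
$y_iy_jv'$. As $u_\rho$ subdivides the edge $y_iy_j$, these triangles are bounded by
the $4$-cycles $y_iu_\rho y_jv$ and $y_iu_\rho y_jv'$. This ball is the $3$-cell for
$(y_\rho;u_\rho,v,v')$.

The three remaining parts together form the join of $[v,v']$ with the hexagon which
passes alternately through the three points $y_i$ and the three points $o_\rho$.
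This is a ball bounded by the three discs $D_\rho$, and it is the $3$-cell for
$(v,v';y_\tau)$.

Take as $1$-cells the segments $y_iu_\rho$ and $y_iv$ which appear above, and as
$2$-cells the triangles $y_iy_jv$ and the discs $D_\rho$. The interiors of all the
cells partition $\Delta$, and every face of $\Delta$ is a union of cells.
\end{proof}

We can now finish the proof of Theorem \ref{main}. Fix an outcome for which the
conclusions of Lemma \ref{chains} hold. We make three rounds of greedy choices, each
time avoiding the set of vertices used so far. We check at the end that this set
always has fewer than $M$ elements.

{\bf Step 1.} For each $\tau\subset\sigma$, use Lemma \ref{chains}(ii) to choose a
sequence from $u_\tau$ to $u_\sigma$ whose intermediate vertices are new. By Lemma
\ref{geometry}, we obtain a subdivision of $\Delta$ into a theta complex whose
vertices are labelled by distinct vertices of $Y\cup U$. Each of its $3$-cells
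corresponds to a theta which is flexible for $z$.

{\bf Step 2.} For each $3$-cell $(p,p';x_1,x_2,x_3)$, choose a filling whose interior
vertices and apexes are new. This cell is homeomorphic to the suspension of the
triangle $x_1x_2x_3$ with poles $p,p'$, in such a way that its three $2$-cells are the
suspensions of the sides. Hence the disc of the filling subdivides it into the
suspensions of the triangles of that disc, without changing its boundary. The result
is again a theta complex which subdivides $\Delta$. Now every $3$-cell $\Theta$ has an
apex $w_\Theta$, and these apexes are distinct.

{\bf Step 3.} Let $Q$ be a $2$-cell, which we identify with the square bounding it.
It lies in at least one and at most $M$ of the $3$-cells, and their apexes are central
for $(Q,z)$. So at least $|N(Q,z)|/2\geq M$ vertices are $Q$-linked to all these
apexes. Let $w_Q$ be a new such vertex. Once all the $w_Q$ are chosen, for every
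$2$-cell $Q$ of every $3$-cell $\Theta$ choose a path $P_{Q,\Theta}$ in $F_Q$ from
$w_Q$ to $w_\Theta$, of length at most $2\ell$, whose interior vertices are new.

Subdivide every $2$-cell $Q$ by coning from an interior point labelled $w_Q$, and then
every $3$-cell $\Theta$ by coning from an interior point labelled $w_\Theta$. This
gives a simplicial subdivision of $\Delta$, which is the union of the joins of the
$4$-cycles $Q$ with the edges $w_Qw_\Theta$. Subdivide each edge $w_Qw_\Theta$ into a
path labelled by $P_{Q,\Theta}$. In the resulting subdivision of $\Delta$, all vertices
have distinct labels. Every tetrahedron consists of an edge of some square $Q$ and an
edge of $F_Q$, and is therefore an edge of $H$. Thus $H$ contains a subdivision of
$\Delta$.

Finally, there are at most $t^4/6$ pairs $\tau\subset\sigma$. Each gives at most
$8\ell$ thetas in Step 1, and each theta gives at most $3\ell$ cells in Step 2. So
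there are at most $4\ell^2t^4$ three-dimensional cells. Each of them accounts for at
most $5+1+6\ell\leq 12\ell$ vertices, and hence fewer than $M$ vertices are used in
all. \hfill$\Box$

\section{Concluding Remarks}
\begin{itemize}

\item Problem \ref{problem} remains open in dimension three, where we now know that
$1/5\leq\lambda_3\leq 1/3$. A natural next goal is to match the bound $1/4$ known for
the sphere. If we take $L=n^{1/4-\eps}$, then Lemmas \ref{weights}(v) and \ref{detour}
hold with $4$ in place of $5$. The proofs of Lemmas \ref{central} and \ref{chains} apply
these two lemmas only to weights which are at most $4$. So the only part of the argument
which fails is Lemma \ref{flexible}, and we do not know how to replace it.

\item The subdivision which we find has $O(\eps^{-3}t^4)$ vertices. It would be
interesting to remove $\eps$ from Theorem \ref{main}. The difficulty is that the detours
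would then no longer have bounded length, while the cells along them would still have
to be filled disjointly.

\item In dimension four, the same way of cutting up a simplex leads to cells whose graph
is $K_{3,3}$. Unlike thetas, they have no pair of poles, and Lemma \ref{flexible} does not
apply to them. Newman and Pavelka \cite{NP} showed that $\lambda(S^d)\geq 2^{1-d}$, and
we do not know whether $\lambda_d\geq c^d$ for some absolute constant $c>0$.
\end{itemize}

\end{document}
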